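# A short proof of the Debussche–Gautier large deviation principle for the stochastic cubic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche and Gautier based their analysis of soliton timing jitter on a sample path large deviation principle (LDP) for the one-dimensional focusing cubic Schrödinger equation with small additive or multiplicative noise. We derive this LDP from Schilder's theorem and one application of Itô's formula. A second application gives global existence. The proof treats both noises at once, in a stronger topology and with less regular multiplicative noise.

## 1. The theorem and earlier work

Fix $T>0$. We regard $L^2=L^2(\mathbb R;\mathbb C)$ as a real Hilbert space, with $\langle u,v\rangle=\operatorname{Re}\int u\bar v$ and norm $\|\cdot\|$. Primes denote $x$-derivatives and dots denote $t$-derivatives. The spaces $\Sigma\hookrightarrow\Sigma^{1/2}$ have the norms
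$$\|u\|_\Sigma^2=\|u\|^2+\|u'\|^2+\|xu\|^2,\qquad \|u\|_{\Sigma^{1/2}}^2=\|u\|^2+\|u'\|^2+\||x|^{1/2}u\|^2 .$$

Let $\beta=(\beta_j)_{j\ge1}$ be independent real Brownian motions. Put $f(u)=-i|u|^2u$ and $g_j(u)=a_j+m_ju$ for $j\ge0$, where
$$\gamma_j:=\|a_j\|_\Sigma+\|m_j\|_{H^1}\quad\text{satisfies}\quad\sum_{j\ge0}\gamma_j^2<\infty .$$
For $\varepsilon>0$ and $h\in\mathcal H:=L^2(0,T;\ell^2)$, consider
$$du=\big(-iu''+f(u)+\varepsilon g_0(u)\big)dt+\sqrt\varepsilon\sum_{j\ge1}g_j(u)\,d\beta_j,\qquad u(0)=u_0,\tag{1}$$
$$\dot u=-iu''+f(u)+\sum_{j\ge1}h_j\,g_j(u),\qquad u(0)=u_0.\tag{2}$$
Equation (1) is in Itô form. Solutions are understood in the mild sense, with respect to the group $U(t)=e^{-it\partial_x^2}$.

**Theorem 1.** *Let $u_0\in\Sigma$. Equations (1) and (2) have solutions $u^\varepsilon$ and $S(h)$ with paths in $C([0,T];\Sigma)$. They are unique among solutions with paths in $C([0,T];H^1)$. The $u^\varepsilon$ are random variables in $C([0,T];\Sigma)$ and in $C([0,T];\Sigma^{1/2})$. In each of these spaces the function*
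$$I(w)=\inf\{\tfrac12\|h\|_{\mathcal H}^2:\ S(h)=w\}\qquad(\inf\emptyset=\infty)$$
*has compact level sets, and every Borel set $B$ satisfies*
$$-\inf_{B^\circ}I\le\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in B)\le\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(u^\varepsilon\in B)\le-\inf_{\overline B}I .$$

This contains Theorem 2.1 of Debussche and Gautier [DG]. Their noise is $W=\sum_j\beta_j\Phi e_j$, where $(e_j)$ is an orthonormal basis of $L^2$. The basis identifies $L^2(0,T;L^2)$ with $\mathcal H$.

* **Additive noise** $\sqrt\varepsilon\,dW$, with $\Phi$ Hilbert–Schmidt into $\Sigma$. Take $g_0=0$ and $g_j=-i\Phi e_j$.
* **Stratonovich noise** $\sqrt\varepsilon\,u\circ dW$, with $\Phi$ Hilbert–Schmidt into $H^s(\mathbb R;\mathbb R)$. Take $a_j=0$, $m_j=-i\Phi e_j$ and $m_0=-\frac12\sum_j(\Phi e_j)^2$. The last series converges in the algebra $H^1$.

The theorem in [DG] is stated in $C([0,T];\Sigma^{1/2})$ and requires $s>3/2$. Theorem 1 also gives the topology of $\Sigma$, and $s\ge1$ suffices.

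### Earlier proofs

The proof in [DG] adapts two separate arguments of Gautier. It also uses the Cauchy theory of de Bouard and Debussche [dBD], which rests on Strichartz estimates, and their variance estimates.

The additive case [G1] uses the LDP for Gaussian measures on a Strichartz space. The multiplicative case [G2] follows the method of Azencott [A] and Priouret [P]. It needs a proof that the control map is continuous on level sets. It also needs a quasi-continuity estimate, obtained from Girsanov's theorem and exponential tail bounds for stochastic convolutions. Even in finite dimensions, the usual proof of that estimate combines discretization, exponential martingale inequalities and a change of measure; see the account in [CF].

The standard shorter route today is the weak convergence method of Budhiraja and Dupuis [BD]. It has been applied to semilinear equations with monotone drift [DaZ] and to other Schrödinger models [FQ, ZLZ, FFGL]. It rests on a variational representation for Brownian functionals. One must then prove compactness for the control map and convergence for equations with random controls. I know of no later proof of the weighted-space theorem of [DG].

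### What is new

The main point is a direct proof of the quasi-continuity estimate, Lemma 3. We subtract from the solution a Gaussian integral involving only finitely many Brownian motions, and control the remainder by one supermartingale. The same lemma implies continuity of the control map, so no separate compactness estimate is needed.

The proof uses no Strichartz estimates, stochastic convolution bounds, time discretization, change of measure, variational representation or random controls.

Several ingredients are classical. The deduction of an LDP from quasi-continuity is Azencott's. Freezing the diffusion coefficient goes back to Freidlin and Wentzell. The test function $(\eta^2+|y|^2)^{1/\varepsilon}$ appears in [DZ, Lemma 5.6.18], following Stroock. The substitution $v=U(-t)u$ is the interaction picture, or "moving frame" [FTT].

### Results used without proof

We use Picard iteration for Lipschitz equations in Hilbert space, and Itô's formula for functions of class $C^{1,2}$ [BNVW, Theorem 2.4]. From large deviation theory we use the contraction principle for continuous maps [DZ, Theorem 4.2.1] and the following form of Schilder's theorem.

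Give $\mathcal W=C([0,T];\mathbb R)^{\mathbb N}$ the product topology, and write $\hat h=\int_0^\cdot h\,dt\in\mathcal W$.

> **Schilder's theorem.** The family $\sqrt\varepsilon\beta$ satisfies the LDP in $\mathcal W$. The rate function is $J(\hat h)=\frac12\|h\|^2_{\mathcal H}$ for $h\in\mathcal H$, and $J=\infty$ elsewhere. Its level sets are compact.

This is the theorem in $\mathbb R^n$ followed by a projective limit [DZ, Theorems 5.2.3 and 4.6.1].

## 2. Large deviations for an Itô equation in Hilbert space

Let $H$ be a separable real Hilbert space, and let $\mathcal L_2$ be the space of Hilbert–Schmidt operators $\ell^2\to H$. In this section $|\cdot|$ is the norm of $H$, $\ell^2$ or $\mathcal L_2$, and $|\cdot|_\infty$ is its supremum over $[0,T]$.

Let $b,c:[0,T]\times H\to H$ and $\sigma:[0,T]\times H\to\mathcal L_2$ be continuous, and Lipschitz on bounded subsets of $H$ uniformly in $t$. Consider
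$$dX=(b+\varepsilon c)(t,X)\,dt+\sqrt\varepsilon\,\sigma(t,X)\,d\beta,\qquad \dot\varphi=b(t,\varphi)+\sigma(t,\varphi)h,\tag{3}$$
with the same fixed initial value.

**Proposition 2.** *Suppose that these equations have continuous solutions $X^\varepsilon$ and $\varphi^h$ on $[0,T]$ for all $\varepsilon>0$ and $h\in\mathcal H$. Then $X^\varepsilon$ satisfies the LDP in $C([0,T];H)$ with rate function $I_0(w)=\inf\{J(\hat h):\varphi^h=w\}$, and $I_0$ has compact level sets.*

The proof rests on one estimate.

**Lemma 3.** *Let $h\in\mathcal H$, $\delta\in(0,1]$ and $M>0$. There is an open neighbourhood $N=N(h,\delta,M)$ of $\hat h$ in $\mathcal W$ such that, for all small $\varepsilon$,*
$$\mathbb P\big(\sqrt\varepsilon\beta\in N,\ |X^\varepsilon-\varphi^h|_\infty\ge\delta\big)\le e^{-M/\varepsilon}.$$

*Proof.* Write $X=X^\varepsilon$ and $\varphi=\varphi^h$. On the ball of radius $|\varphi|_\infty+1$, let $L$ bound $|c|$ and the Lipschitz constants of $b$ and $\sigma$. Put
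$$k(t)=2(3L+|h(t)|)+2(2L+1)^2,\qquad \kappa=\int_0^Tk\,dt,$$
and choose $\eta\in(0,1]$ with $4\eta^2e^{\kappa}\le\delta^2e^{-M}$.

The curve $t\mapsto\sigma(t,\varphi(t))$ is continuous in $\mathcal L_2$. Approximate it by a polynomial in $t$ and truncate the coefficients. This gives a polynomial $G(t)$ with finitely many nonzero columns and $|G-\sigma(\cdot,\varphi)|_\infty\le\eta$. The map
$$(\Gamma w)(t)=G(t)w(t)-\int_0^t\dot G(s)w(s)\,ds$$
is continuous from $\mathcal W$ to $C([0,T];H)$. Hence $N=\{w:|\Gamma(w-\hat h)|_\infty<\eta\}$ is an open neighbourhood of $\hat h$.

Set $Z=\Gamma(\sqrt\varepsilon\beta-\hat h)$ and $Y=X-\varphi-Z$. Integration by parts gives $dZ=G(\sqrt\varepsilon\,d\beta-h\,dt)$. Thus $Y(0)=0$ and $dY=\mu\,dt+\sqrt\varepsilon\,\nu\,d\beta$, where
$$\mu=b(t,X)-b(t,\varphi)+\varepsilon c(t,X)+\big(G-\sigma(t,\varphi)\big)h,\qquad \nu=\sigma(t,X)-G .$$

Let $\tau$ be the first time at which $|X-\varphi|\ge\delta$ or $|Z|\ge\eta$, with $\tau=T$ if there is none. Let $q=\eta^2+|Y|^2$, and take $\varepsilon\le\eta$. On $[0,\tau]$ we have $|X-\varphi|\le|Y|+\eta\le2\sqrt q$, and therefore
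$$|\mu|\le(3L+|h|)\sqrt q,\qquad |\nu|\le(2L+1)\sqrt q .$$
Put $p=1/\varepsilon\ge1$. By Itô's formula, the drift of $q^p$ on $[0,\tau]$ is
$$pq^{p-1}\big(2\langle Y,\mu\rangle_H+\varepsilon|\nu|^2\big)+2\varepsilon p(p-1)q^{p-2}|\nu^*Y|^2\le pq^{p-1}\big(2\sqrt q\,|\mu|+2|\nu|^2\big)\le p\,k\,q^p .$$
So $q^p\exp(-p\int_0^tk)$, stopped at $\tau$, is a supermartingale, and $\mathbb E\,q(\tau)^p\le(\eta^2e^\kappa)^p$.

On the event in the lemma, $|X(\tau)-\varphi(\tau)|=\delta$, so $q(\tau)\ge\delta^2/4$. By Markov's inequality this event has probability at most $(4\eta^2e^\kappa/\delta^2)^{p}\le e^{-M/\varepsilon}$. ∎

*Proof of Proposition 2.*

**Lower bound.** Let $O\subset\mathcal W$ be an open set containing $\hat h$. Take $\delta\in(0,1]$, $M>J(\hat h)$ and $N=N(h,\delta,M)$. For small $\varepsilon$,
$$\mathbb P\big(\sqrt\varepsilon\beta\in O,\ |X^\varepsilon-\varphi^h|_\infty<\delta\big)\ge\mathbb P(\sqrt\varepsilon\beta\in O\cap N)-e^{-M/\varepsilon}.$$
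Schilder's lower bound gives
$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P\big(\sqrt\varepsilon\beta\in O,\ |X^\varepsilon-\varphi^h|_\infty<\delta\big)\ge-J(\hat h).\tag{4}$$
The case $O=\mathcal W$ is the LDP lower bound.

**Compact level sets.** Let $K_a=\{J\le a\}$. Fix $\hat h\in K_a$ and $\delta\in(0,1]$, and let $N=N(h,\delta,a+1)$. Suppose that $\hat g\in N\cap K_a$. By (4), the event
$$\{\sqrt\varepsilon\beta\in N,\ |X^\varepsilon-\varphi^g|_\infty<\delta\}$$
has probability greater than $e^{-(a+1)/\varepsilon}$ for small $\varepsilon$. By Lemma 3, it contains an outcome with $|X^\varepsilon-\varphi^h|_\infty<\delta$. Hence $|\varphi^g-\varphi^h|_\infty<2\delta$.

Thus $\hat h\mapsto\varphi^h$ is continuous on $K_a$, and its image $\varphi(K_a)$ is compact. So is $\{I_0\le a\}=\bigcap_{r>a}\varphi(K_r)$.

**Upper bound.** Let $F$ be closed and let $0<a<\inf_FI_0$. (If the infimum is zero, there is nothing to prove.) For each $\hat h\in K_a$ we have $\varphi^h\notin F$, so $\delta_h=1\wedge\operatorname{dist}(\varphi^h,F)>0$. Finitely many of the sets $N(h,\delta_h,a)$, say $n$, cover $K_a$. Let $O$ be their union. By Lemma 3, for small $\varepsilon$,
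$$\mathbb P(X^\varepsilon\in F)\le\mathbb P(\sqrt\varepsilon\beta\notin O)+ne^{-a/\varepsilon}.$$
Since $J>a$ outside $O$, Schilder's upper bound gives $\limsup\varepsilon\log\mathbb P(X^\varepsilon\in F)\le-a$. Let $a\uparrow\inf_FI_0$. ∎

## 3. Proof of Theorem 1

We put (1) and (2) in the form (3), and check that their solutions do not blow up.

### Reduction to (3)

The inequality $\|u\|_{L^\infty}^2\le\|u\|\|u'\|$ gives
$$\|mu\|_\Sigma\le C\|m\|_{H^1}\|u\|_\Sigma .$$
Hence $f$ is Lipschitz on bounded subsets of $\Sigma$, and $g_j$ has Lipschitz constant at most $C\gamma_j$.

The operator $U(t)$ is the Fourier multiplier $e^{it\xi^2}$. It is therefore unitary on $L^2$ and on $H^1$, and
$$xU(t)v=U(t)(xv+2itv').\tag{5}$$
So $U$ is a strongly continuous group on $\Sigma$.

Apply $U(-t)$ to the mild forms of (1) and (2). They become the equations (3) for $v(t)=U(-t)u(t)$ in $H=\Sigma$, with
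$$b(t,v)=U(-t)f(U(t)v),\qquad c(t,v)=U(-t)g_0(U(t)v),$$
and with $U(-t)g_j(U(t)v)$ as the $j$th column of $\sigma(t,v)$. These coefficients satisfy the assumptions of Section 2. In particular, $\sigma$ is continuous in $\mathcal L_2$ by dominated convergence, since $\sum\gamma_j^2<\infty$.

Picard iteration, with the coefficients truncated outside balls, gives unique solutions up to the time at which $\|v\|_\Sigma$ becomes unbounded. The same Lipschitz bounds hold with $H^1$ in place of $\Sigma$, which gives uniqueness in $H^1$. Our solutions therefore coincide with those used in [DG].

### No blow-up

We combine the usual mass, energy and variance. Let
$$\Lambda(u)=1+\|u\|_\Sigma^2+\|u\|^6,\qquad \mathcal E(u)=\Lambda(u)-\tfrac12\int|u|^4 .$$
Since $\int|u|^4\le\|u\|^3\|u'\|\le\frac12\Lambda(u)$, we have $\frac34\Lambda\le\mathcal E\le\Lambda$.

*The noise terms.* Let $z=a+mu$ with $\|a\|_\Sigma+\|m\|_{H^1}\le1$. Then $\|z\|\le1+\|u\|$ and $\|z\|_\Sigma\le C(1+\|u\|_\Sigma)$. So $s\mapsto\mathcal E(u+sz)$ is bounded by $C\mathcal E(u)$ on $[-1,1]$. It is a polynomial of degree at most six, so its coefficients obey a bound of the same form. By scaling,
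$$|D\mathcal E(u)g_j(u)|\le C\gamma_j\mathcal E(u),\qquad |D^2\mathcal E(u)[g_j(u),g_j(u)]|\le C\gamma_j^2\mathcal E(u).\tag{6}$$

*The deterministic terms.* Write $u=U(t)v$ and $V(t,v)=\mathcal E(u)$. By (5),
$$V(t,v)=1+\|v\|_{H^1}^2+\|v\|^6+\|xv+2itv'\|^2-\tfrac12\|U(t)v\|_{L^4}^4 .$$
For Schwartz functions $v$, one integration by parts gives
$$\partial_tV=4\langle xu,iu'\rangle-2\langle f(u)',u'\rangle .$$
The right side is continuous on $\mathbb R\times\Sigma$. Integrating in $t$ and using density extends the identity to all $v\in\Sigma$.

The derivatives $D_vV$ and $D_v^2V$ are also jointly continuous. Only the $L^4$ term needs checking. For that term, $t\mapsto U(t)$ is norm continuous from $H^1$ to $L^4$, because $\|U(t)v-U(s)v\|^2\le2|t-s|\|v'\|^2$ and $\|w\|_{L^4}^4\le\|w\|^3\|w'\|$. So $V$ is of class $C^{1,2}$.

Since $\operatorname{Re}(\bar uf(u))=0$ pointwise, we have $D_vV\,b=D\mathcal E(u)f(u)=2\langle u',f(u)'\rangle$. Therefore
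$$\partial_tV+D_vV\,b=4\langle xu,iu'\rangle\le3V.\tag{7}$$

*Conclusion.* For $t\in[0,T]$ we have $\|v\|_\Sigma^2\le CV(t,v)$. Along the controlled equation, (6) and (7) give $\frac d{dt}V\le C(1+|h(t)|)V$. By Gronwall's lemma the solution exists on $[0,T]$.

Along the stochastic equation, Itô's formula with (6) and (7) shows that the drift of $V$ is at most $C(1+\varepsilon)V$. Stopping when $\|v\|_\Sigma$ first reaches a large level $n$ gives
$$\mathbb P\big(\|v\|_\Sigma\text{ reaches }n\text{ by time }T\big)\le Cn^{-2}e^{C(1+\varepsilon)T}\mathcal E(u_0).$$
Letting $n\to\infty$ shows that this solution also exists on $[0,T]$ almost surely. It is a continuous adapted process in a separable space, hence a random variable in $C([0,T];\Sigma)$.

Proposition 2 now applies to $v$. The map $v\mapsto U(\cdot)v(\cdot)$ is continuous from $C([0,T];\Sigma)$ to itself and to $C([0,T];\Sigma^{1/2})$. It sends $X^\varepsilon$ to $u^\varepsilon$ and $\varphi^h$ to $S(h)$. The contraction principle completes the proof of Theorem 1. ∎

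## 4. Application to the timing jitter

For completeness we recover the timing jitter bounds of [DG, Propositions 3.4, 3.5, 4.1, 4.2]. Their strategy is unchanged: a moment identity gives the upper bounds, and accelerated solitons give the lower bound for additive noise. Nothing in this section is needed for Theorem 1.

Let $u_0=\Psi=\sqrt2A\operatorname{sech}(Ax)$, so that $\|\Psi\|^2=4A$ and $\|x\Psi\|^2=\pi^2/(3A)$. The arrival time $\mathbf Y(u)=\int x|u|^2$ is continuous on $\Sigma^{1/2}$. Fix $R>0$, and let $\ell^+$ and $\ell^-$ be the upper and lower limits of $\varepsilon\log\mathbb P(\mathbf Y(u^\varepsilon(T))\ge R)$ as $\varepsilon\to0$.

If $\dot u=-iu''+f(u)+F$ with $F\in L^1(0,T;\Sigma)$, then
$$\mathbf Y(u(T))=2\int_0^T\langle u,\ xF+2i(T-t)F'\rangle\,dt.\tag{8}$$
To see this, differentiate $\mathbf Y(U(T-t)u(t))$ and use (5). The nonlinearity drops out because $\langle u,xf(u)\rangle=\langle u,if(u)'\rangle=0$. The initial term vanishes because $\Psi$ is even.

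**Additive noise, upper bound.** Here $F=-i\Phi h$. Put $s(t)=\int_0^t\|F\|_\Sigma$, so that $\|u(t)\|\le2\sqrt A+s(t)$. If $\mathbf Y(u(T))\ge R$, then (8) gives $r:=R/(2T+1)\le4\sqrt A\,s(T)+s(T)^2$. Hence $s(T)^2\ge r^2/(4(4A+r))$. By Cauchy–Schwarz and Theorem 1,
$$\ell^+\le-\frac{R^2}{8T(2T+1)^2\,(4A+R/(2T+1))\,\|\Phi\|^2_{L^2\to\Sigma}} .$$

**Multiplicative noise, upper bound.** Assume $s>3/2$. Here $F=-i(\Phi h)u$ and $\|u(t)\|^2=4A$. The right side of (8) equals $2\int_0^T(T-t)\int(\Phi h)'|u|^2\,dx\,dt$. Cauchy–Schwarz and Theorem 1 give
$$\ell^+\le-\frac{3R^2}{128A^2T^3\,\|\Phi\|^2_{L^2\to W^{1,\infty}}} .$$
The constant $3/128$ slightly improves the $9/512$ of [DG].

**Additive noise, lower bound.** For $\rho>R$ put
$$\lambda=\frac{3\rho(T-t)}{8AT^3},\qquad \omega=\int_0^t\lambda,\qquad y=2\int_0^t\omega,\qquad \theta=\int_0^t(\omega^2-A^2+\lambda y).$$
Since $\Psi''+\Psi^3=A^2\Psi$, the function $u=e^{i\theta-i\omega x}\Psi(x-y)$ solves $i\dot u=u''+|u|^2u+h_\rho$, where $h_\rho=\lambda(x-y)u$. Moreover $\mathbf Y(u(T))=4Ay(T)=\rho$ and $\frac12\|h_\rho\|_{\mathcal H}^2=\pi^2\rho^2/(128A^3T^3)$.

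Let $\Phi_n:L^2\to\Sigma$ be Hilbert–Schmidt. Suppose that $\Phi_nh_\rho\to h_\rho$ in $L^1(0,T;\Sigma)$ for a set of values $\rho>R$ accumulating at $R$. By Gronwall's lemma, the solutions forced by $\Phi_nh_\rho$ converge to $u$ in $C([0,T];\Sigma)$, so their arrival times eventually exceed $R$. Apply Theorem 1 and let $\rho\downarrow R$:
$$\liminf_{n\to\infty}\ell^-(\Phi_n)\ge-\frac{\pi^2R^2}{128A^3T^3}.$$

**Multiplicative noise, lower bound.** For this bound [DG] add an independent noise $\sqrt\varepsilon\,xu\circ d\beta_0$. Up to a phase, their solution at time $T$ is $u^\varepsilon(T,x-2\sqrt\varepsilon\zeta)$, where $\zeta=\int_0^T\beta_0\,dt$ is centred Gaussian with variance $T^3/3$. Its arrival time is
$$\mathbf Y(u^\varepsilon(T))+2\sqrt\varepsilon\,\zeta\,\|u^\varepsilon(T)\|^2 .$$
By Lemma 3 with $h=0$, the pair $(\mathbf Y(u^\varepsilon(T)),\|u^\varepsilon(T)\|^2)$ tends to $(0,4A)$ in probability. It is independent of $\zeta$. The Gaussian tail of $\zeta$ therefore gives, for this model,
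$$\ell^-\ge-\frac{3R^2}{128A^2T^3}.$$

## References

[A] R. Azencott, Grandes déviations et applications, Lecture Notes in Math. 774, Springer, 1980, 1–176.

[BD] A. Budhiraja, P. Dupuis, A variational representation for positive functionals of infinite dimensional Brownian motion, *Probab. Math. Statist.* 20 (2000).

[BNVW] Z. Brzeźniak, J. van Neerven, M. Veraar, L. Weis, Itô's formula in UMD Banach spaces and regularity of solutions of the Zakai equation, *J. Differential Equations* 245 (2008); arXiv:0804.0302.

[CF] A. Chiarini, M. Fischer, On large deviations for small noise Itô processes, arXiv:1212.3223.

[DaZ] H. Dadashi-Arani, B. Z. Zangeneh, Large deviation principle for semilinear stochastic evolution equations with monotone nonlinearity and multiplicative noise, arXiv:0904.3305.

[dBD] A. de Bouard, A. Debussche, The stochastic nonlinear Schrödinger equation in $H^1$, *Stochastic Anal. Appl.* 21 (2003).

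[DG] A. Debussche, E. Gautier, Small noise asymptotic of the timing jitter in soliton transmission, *Ann. Appl. Probab.* 18 (2008); arXiv:math/0609434.

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[FFGL] F. Flandoli, R. Fukuizumi, F. Grotto, E. Luongo, An effective SPDE model for a Schrödinger equation with a fluctuating magnetic potential, arXiv:2609.03556.

[FQ] P. Fatheddin, Z. Qiu, Large deviations for nonlinear stochastic Schrödinger equation, arXiv:1911.00064.

[FTT] D. Filipović, S. Tappe, J. Teichmann, Jump-diffusions in Hilbert spaces: existence, stability and numerics, *Stochastics* 82 (2010).

[G1] E. Gautier, Large deviations and support results for nonlinear Schrödinger equations with additive noise and applications, *ESAIM Probab. Stat.* 9 (2005); arXiv:math/0406362.

[G2] E. Gautier, Uniform large deviations for the nonlinear Schrödinger equation with multiplicative noise, *Stochastic Process. Appl.* 115 (2005); arXiv:math/0412319.

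[P] P. Priouret, Remarques sur les petites perturbations de systèmes dynamiques, Lecture Notes in Math. 920, Springer, 1982.

[ZLZ] J. Zhu, W. Liu, J. Zhai, Large deviation principles for stochastic nonlinear Schrödinger equations driven by Lévy noise, arXiv:2305.05234.
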